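# Accuracy of the Gross-Pitaevskii Equation in a Double-Well Potential for Every Particle Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-mode calculations indicate that the asymmetric solutions of the Gross-Pitaevskii equation (GPE) accurately describe attractive bosons in a double well. We prove error bounds for this description with all modes retained. For any nonnegative one-dimensional trap, the GPE gives the total ground-state energy with an explicit error that stays bounded as $N$ grows at fixed $\eta N$, where $\eta$ is the interaction strength. No uniqueness or stability of the GPE solution is assumed, so the bound holds through the bifurcation. We also show that the phase state that best fits the exact ground state is close to a near-minimizer of the GPE energy. For a box with a delta barrier we find a smaller error bound, which is independent of the barrier and has the best possible weak-coupling constant.

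Bose condensate, double well, symmetry breaking, Gross-Pitaevskii equation, rigorous bounds.

## I. Introduction

The GPE describes $N$ bosons by one orbital. In a double well with enough attraction its lowest solutions are asymmetric, although the many-body ground state keeps the symmetry of the trap. Sakhel, Ragan and Mullin [1] asked whether these solutions have a counterpart in the Fock Schrödinger equation (FSE). They kept two modes and diagonalized the Hamiltonian for $N=50$ and $100$ at one barrier strength. The energy nearly coincided with that of the GPE, and the states were well fitted by phase states of the asymmetric orbitals. Here we ask how accurate the GPE is with no truncation and for arbitrary parameters.

The two-mode model has been studied at large $N$, for example in Ref. [2]. Rigorous results on the full problem are mostly asymptotic. Lewin, Nam and Rougerie [3] treated short-range attraction in one dimension. In a box their bound on the mean-field error of the total energy is of order $N^{3/4}$. Bogoliubov theory gives an error of order one if the mean-field minimizer is unique and nondegenerate [4], or if there are finitely many nondegenerate minimizers [5]. Nam and Seiringer [5] left open a uniform lower bound in the degenerate case, which is the case at a bifurcation. An argument going back to Lévy-Leblond [6] needs no such assumption, but its error involves the pair potential at zero distance and is infinite for contact forces. On the free line the exact and mean-field energies are both known [7,8].

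In the units of Ref. [1], the Fock Hamiltonian for $N\ge2$ bosons is

$$H=\sum_i h_i+\eta\sum_{i<j}\delta(x_i-x_j),\qquad h=-\frac{d^2}{dx^2}+V(x),\qquad \eta<0. \tag{1}$$

The potential $V\ge0$ may include hard walls and repulsive delta barriers. Let $E_N$ and $e_0$ be the bottoms of the spectra of $H$ and $h$. The phase state $u^{\otimes N}$ of a real normalized orbital $u$ has energy $N\mathcal E(u)$, where

$$\mathcal E(u)=\langle u,hu\rangle-G\int u^4dx,\qquad G=\tfrac12|\eta|(N-1). \tag{2}$$

The GPE is the stationarity condition for $\mathcal E$. (Reference [1] uses $N$ for $N-1$ in the GPE, which shifts the total energy by an amount of the same order as the errors below.) Put

$$e=\inf\mathcal E,\qquad q=\tfrac16\left(G+\sqrt{G^2+12e}\right),\qquad g=|\eta|N. \tag{3}$$

Our first result holds for every $V\ge0$, $N\ge2$ and $\eta<0$:

$$0\le Ne-E_N\le 9gq\le\tfrac32g^2+3\sqrt3\,g\sqrt{e_0}. \tag{4}$$

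The second concerns the fidelity $\mathcal F(u)=\langle u^{\otimes N},\Psi\rangle^2$ of a phase state with the ground state $\Psi$. Suppose that $h$ has discrete spectrum, $\Psi$ is nondegenerate and $N\ge3$. Then

$$\mathcal F(u)\le6\,\mathcal F_{\max}\,e^{-NJ(u)},\qquad J(u)=\inf_{\|v\|=1}\left[-\ln\langle u,v\rangle^2+\ln\left(1+\frac{\mathcal E(v)-e}{292q^2}\right)\right], \tag{5}$$

where $\mathcal F_{\max}=\sup_u\mathcal F(u)$. The rate $J$ vanishes only at the minimizers of $\mathcal E$.

The third concerns the box-delta potential of Refs. [1,9], which has walls at $x=\pm1$ and $V=\gamma\delta(x)$ between them. For every $\gamma\ge0$, $N\ge2$ and $\eta<0$,

$$Ne-E_N\le g\left(\frac L8+\frac G{24}\right),\qquad L=\left(\sqrt{3+\frac{5G}{12}}+\sqrt{\frac G{12}}\right)^2. \tag{6}$$

At weak coupling the right side is asymptotic to $3g/8$, and the constant $3/8$ cannot be lowered.

We begin with the GPE functional, then treat the FSE in a general trap, and finally turn to the box-delta potential.

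## II. Variational treatment of the GPE

Sections II and III use only that $h$ is real and that $\langle u,hu\rangle\ge\|u'\|^2$, with orbitals extended by zero beyond any walls. For normalized $u$, put $y=\int u^4dx$. Then

$$\|u\|_\infty^2\le\|u'\|,\qquad \|u'\|^2\ge3y^2. \tag{7}$$

The first inequality is elementary and the second is Sz.-Nagy's [10]. They give $\mathcal E\ge3y^2-Gy$, so $e\ge-G^2/12$ and $q$ is real. From Eq. (3),

$$e=3q^2-Gq,\qquad G\le6q,\qquad \mathcal E(u)-e\ge3(y-q)_+^2, \tag{8}$$

where $t_+=\max(t,0)$. Also $e\le e_0$ implies $q\le G/3+\sqrt{e_0/3}$, which gives the last inequality in Eq. (4).

Fix any finite-dimensional real space $\mathcal V$ of finite-energy orbitals, and restrict $h$ to it. Let $\Lambda=(17q)^2$. For normalized $v\in\mathcal V$ define

$$Q(v)=\Lambda+\mathcal E(v)+D(v),\qquad D(v)=G(\sqrt y-\sqrt q)_+^2, \tag{9}$$

and extend $Q$ by $Q(\lambda v)=\lambda^2Q(v)$. By Eq. (8),

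$$D\le\frac{G}{4q}(y-q)_+^2\le\tfrac12(\mathcal E-e). \tag{10}$$

We now show that $Q$ is strongly convex, even if $\mathcal E$ has many minima. Write $Q=\langle v,(h+\Lambda)v\rangle-I(v)$. According to whether the normalized orbital has $y\le q$ or $y\ge q$,

$$I=\frac{G\int v^4}{\|v\|^2}\qquad\text{or}\qquad I=G\left[2\Big(q\!\int v^4\Big)^{1/2}-q\|v\|^2\right].$$

The two expressions join with continuous first derivatives.

Take $v,w$ normalized, and put $a=\langle v,w\rangle$ and $\int w^4=q\sigma$. In the first region the coefficient of $t^2$ in $I(v+tw)$ is

$$G\left[6\!\int v^2w^2-8a\!\int v^3w+(4a^2-1)y\right]\le Gq\left(6\sigma^{1/2}+8\sigma^{1/4}+3\right),$$

by Hölder's inequality. In the second region it is at most $6G\sqrt{q/y}\int v^2w^2\le6Gq\sigma^{1/2}$.

We have $8\sigma^{1/4}\le3\sigma^{1/2}+16/3$ and $9\sigma^{1/2}\le\sigma^2/4+15$. In both regions the coefficient is therefore at most

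$$6q^2\left(\frac{\sigma^2}4+24\right)\le\tfrac12\left(\|w'\|^2+\Lambda\right),$$

where we used Eqs. (7) and (8). Integrating along a line gives, for all $v,w\in\mathcal V$,

$$Q(v+w)\ge Q(v)+2\langle Z,w\rangle+\tfrac12\langle w,(h+\Lambda)w\rangle,\qquad Z=\tfrac12\nabla Q(v). \tag{11}$$

The Legendre transform of $Q$ is

$$Q^*(Z)=\max_v\,[2\langle Z,v\rangle-Q(v)]=\max_{v\ne0}\frac{\langle Z,v\rangle^2}{Q(v)}. \tag{12}$$

Given $Z\neq0$, let $v$ be the first maximizer, and rescale $Z$ so that $\|v\|=1$. Then $Z=\frac12\nabla Q(v)$, that is,

$$Z=Mv+r,\qquad M=Q(v)=Q^*(Z). \tag{13}$$

Here $r$ is the projection of $hv-2\theta Gv^3$ on the part of $\mathcal V$ orthogonal to $v$, and $\theta=\min(1,\sqrt{q/y})$. When $y\le q$, $r$ is the residual of the GPE in $\mathcal V$.

Inserting Eq. (11) in Eq. (12) gives

$$Q^*(Z+Y)\le M+2\langle v,Y\rangle+\langle Y,AY\rangle,\qquad A=2(h+\Lambda)^{-1}. \tag{14}$$

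The diagonal of the kernel of $A$ is bounded independently of $\mathcal V$:

$$A(x,x)=2\max_{w\in\mathcal V}\frac{w(x)^2}{\langle w,(h+\Lambda)w\rangle}\le\frac1{\sqrt\Lambda}. \tag{15}$$

Finally, Eq. (7) gives $M\ge\Lambda+\|v'\|^2-2\sqrt3\,q\|v'\|\ge30q\|v'\|$. Hence

$$G\|v\|_\infty^2\le M/5. \tag{16}$$

## III. Many-mode treatment of the Fock Hamiltonian

### A. The energies

The inequality $E_N\le Ne$ is the variational principle. For the lower bound, restrict $H$ to the modes in $\mathcal V$, and let $\Psi_{\mathcal V}$ be a real ground state with energy $E$. Its overlap with phase states,

$$P(Z)=\langle\Psi_{\mathcal V},Z^{\otimes N}\rangle,\qquad Z\in\mathcal V,$$

is a nonzero homogeneous polynomial, because real phase states span the symmetric space. In a real orthonormal basis $\psi_i$ of $\mathcal V$, the FSE reads

$$EP=\nabla P\cdot hZ-\frac{|\eta|}2\sum_{ij}\partial_i\partial_jP\int\psi_i\psi_jZ^2dx. \tag{17}$$

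This second-order operator also underlies the stochastic wave function method of Carusotto, Castin and Dalibard [11]. For $\eta<0$ it obeys a maximum principle, since the matrix $\int\psi_i\psi_jZ^2dx$ is positive semidefinite. We use this in the manner of Barta's eigenvalue bound [12].

Choose $Z\neq0$ to maximize $|P|/(Q^*)^{N/2}$. Scale it as in Eq. (13), and fix the sign of $\Psi_{\mathcal V}$ so that $P(Z)>0$. By Eq. (14),

$$\frac{P(Z+Y)}{P(Z)}\le\left(1+\frac{2\langle v,Y\rangle+\langle Y,AY\rangle}M\right)^{N/2},$$

with equality at $Y=0$. Comparing derivatives there gives

$$\frac{\nabla P}P=\frac{Nv}M,\qquad \frac{\nabla^2P}P\le\frac{NA}M+\frac{N(N-2)}{M^2}|v\rangle\langle v|.$$

We insert these in Eq. (17) and use Eq. (15) and $|\eta|(N-2)/2\le G$:

$$\frac EN\ge\frac{\langle v,hZ\rangle}M-\frac G{M^2}\int v^2Z^2-\varepsilon\frac{\|Z\|^2}M,\qquad \varepsilon=\frac{|\eta|}{34q}\le\frac6{17(N-1)}. \tag{18}$$

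Put $\varrho=\|r\|^2/M$ and $S=\mathcal E(v)-e+D+\varrho\ge0$. Then

$$\|Z\|^2/M=\Lambda+e+S. \tag{19}$$

Since $\|r\|^2=\langle r,hv\rangle-2\theta G\langle r,v^3\rangle$, the first two terms on the right of Eq. (18) equal

$$\mathcal E(v)+\varrho-\frac{2(1-\theta)G}M\langle r,v^3\rangle-\frac G{M^2}\int r^2v^2. \tag{20}$$

By Eq. (16), the last term has magnitude at most $\varrho/5$. For the third term we use $|\langle r,v^3\rangle|\le\|r\|\,\|v\|_\infty\sqrt y$ and $G(1-\theta)^2y=D$. Its magnitude is at most

$$2\sqrt{D\varrho/5}\le D/2+2\varrho/5.$$

Thus expression (20) is at least $\mathcal E(v)-D/2+2\varrho/5$, which by Eq. (10) is at least $e+2S/5$. We obtain

$$\frac EN-e\ge\left(\tfrac25-\varepsilon\right)S-\varepsilon(\Lambda+e). \tag{21}$$

Now $\varepsilon\le6/17<2/5$ and $\Lambda+e\le292q^2$. Therefore $E\ge Ne-9gq$ for every $\mathcal V$.

The contact interaction is form bounded by the kinetic energy, so the infimum of $E$ over all $\mathcal V$ is $E_N$. This proves Eq. (4).

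The same proof works inside a fixed truncation, with $e$ and $q$ computed there. It therefore also bounds the difference between the two-mode GPE and Fock energies compared in Ref. [1].

### B. The states

Under the hypotheses of Eq. (5), $\mathcal E$ has a minimizer. Include it in $\mathcal V$, so that $E\le Ne$. Equations (19) and (21) then give, for $\hat Z=Z/\|Z\|$,

$$\frac1{Q^*(\hat Z)}=\Lambda+e+S\le\frac{\Lambda+e}{1-5\varepsilon/2}.$$

By the choice of $Z$, every normalized $u\in\mathcal V$ satisfies

$$P(u)^2\le P(\hat Z)^2\left(1-\tfrac52\varepsilon\right)^{-N}\left[(\Lambda+e)Q^*(u)\right]^N.$$

For $N\ge3$ the middle factor is at most $(34/19)^3<6$. Equations (9) and (12) show that $(\Lambda+e)Q^*(u)\le e^{-J(u)}$.

Now enlarge $\mathcal V$ along a sequence whose union is dense in the energy norm. Because $\Psi$ is isolated and nondegenerate, $\Psi_{\mathcal V}\to\pm\Psi$. This proves Eq. (5) for a dense set of $u$, and hence for all $u$ by continuity.

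If $J(u)=0$, there are orbitals $v_n\to u$ with $\mathcal E(v_n)\to e$. They are bounded in the energy norm, so $u$ is a minimizer by lower semicontinuity. Conversely, $J$ vanishes at every minimizer.

If $u$ is a best fit to $\Psi$, Eq. (5) gives $J(u)\le(\ln6)/N$. There is then a normalized $v$ with

$$1-\langle u,v\rangle^2\le\frac{1.8}N,\qquad \mathcal E(v)-e\le292q^2\left[\exp(1.8/N)-1\right]. \tag{22}$$

When all GPE minimizers are asymmetric, compactness bounds $J$ away from zero on symmetric orbitals. At fixed $G$, every symmetric phase state is then an exponentially worse fit than the best one.

### C. The condensate

Let $B\ge0$ be a bounded real one-body operator. Equation (4) applies to $h+B$, whose GPE parameters we call $e_B$ and $q_B$. Using $\Psi$ as a trial state for that problem gives

$$\operatorname{Tr}B\rho_1\ge N(e_B-e)-9gq_B, \tag{23}$$

where $\rho_1$ is the one-body density matrix of $\Psi$, with trace $N$.

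For example, let $\Pi$ project on the span of a mirror pair of asymmetric minimizers. Suppose that they are stable, in the sense that $\mathcal E(u)-e\ge\lambda(1-\|\Pi u\|^2)$ for some $\lambda>0$ and all normalized $u$. Then $B=\lambda\Pi$ has $e_B=e+\lambda$. By Eq. (23), the mean number of particles outside the two asymmetric modes is at most $9gq_B/\lambda$, which is bounded in $N$.

## IV. The box-delta potential

For finite $\gamma$ the ground state $\Psi$ is positive and unique, even without imposing Bose symmetry. We regard $\Psi^2$ as a probability density. The plan is to build a GPE orbital for each division of the particles between the wells, and then to compare these orbitals with one another.

### A. The well populations

We first apply Lieb's reflection positivity argument [13]. For fixed $x_3,\dots,x_N$, regard $\Psi$ as a symmetric operator with kernel in $x_1,x_2$, and replace it by its operator absolute value. This has three effects:

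- The norm is unchanged. So are all energy terms, except the kinetic energy of particles $3,\dots,N$ and the attraction between particles 1 and 2, because the other terms depend only on the operator square.
- That kinetic energy cannot rise, because the absolute value is a contraction on symmetric operators in the Hilbert-Schmidt norm.
- That attraction cannot weaken, because the diagonal of the kernel cannot decrease in magnitude.

By uniqueness, $\Psi$ is a positive semidefinite kernel. By Schur's product theorem, so is its pointwise square. For any intervals $I_1,I_2$ and any event $C$ involving only $x_3,\dots,x_N$, it follows that

$$\Pr(x_1\in I_1,x_2\in I_2,C)^2\le\Pr(x_1,x_2\in I_1,C)\,\Pr(x_1,x_2\in I_2,C). \tag{24}$$

In particular $\omega=\Pr(x_1<0<x_2)\le1/4$.

Let $k$ be the number of the particles $2,\dots,N$ in the left well. Put $s_k=k/(N-1)$ and $p_k=\Pr(x_1<0\mid k)$. An overbar denotes the average over $k$.

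Let $W_k$ be the probability that a specified set of $k$ of the $N$ particles is on the left and all the others are on the right. Then $p_k=W_{k+1}/(W_k+W_{k+1})$. Equation (24) gives $W_k^2\le W_{k-1}W_{k+1}$, so $p_k$ is nondecreasing.

The value $k$ has probability $\binom{N-1}k(W_k+W_{k+1})$. Summation by parts gives, for any sequence $n_k$,

$$\overline{(s-p)n}=\sum_{k=0}^{N-2}\binom{N-2}kW_{k+1}(n_{k+1}-n_k). \tag{25}$$

The choice $n=s$ yields

$$\overline{(s-p)s}=\frac\omega{N-1}. \tag{26}$$

### B. The profiles

We describe a density in one well by its value $R(z)$ at the point where the enclosed probability is $z$, a change of variable used by Benguria and Loss [14]. Define

$$T(R)=\tfrac14\int_0^1R'^2dz,\qquad \chi(R)=\int_0^1R\,dz,\qquad \ell(R)=\int_0^1\frac{dz}R.$$

A *profile* is a function $R\ge0$ with $R(0)=0$, $T<\infty$ and $\ell\le1$. Through $dx=dz/R$ it defines a normalized density on an interval of length $\ell$ next to the barrier. The corresponding orbital has kinetic energy $T$, quartic integral $\chi$, and density $R(1)$ at the barrier.

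Consider a triple $X=(p,R_-,R_+)$ with $pR_-(1)=(1-p)R_+(1)\equiv\rho_0$. It defines a continuous orbital with weight $p$ in the left well. Put

$$\Phi(s,X)=pT(R_-)+(1-p)T(R_+)+\gamma\rho_0-G\left[sp\,\chi(R_-)+(1-s)(1-p)\chi(R_+)\right].$$

Then $\Phi(p,X)$ is the GPE energy of that orbital, so $\Phi(p,X)\ge e$.

We claim that there are triples $X_k$, with weights $p_k$, such that

$$\frac{E_N}N\ge\overline{\Phi(s,X)}-(1-2\omega)\frac{\eta^2(N-1)}{24}. \tag{27}$$

Condition on $k$ and on $x_1<0$. Let $f$ be the density of $x_1$ and $F$ its distribution function. Let $F_2(x)$ be the probability that $x_1$ and one chosen other left particle both lie below $x$. Equation (24) gives $F_2\ge F^2$. With $\kappa=Gs_k$, define

$$R(F(x))=f(x)+\kappa\left[F_2(x)-F(x)^2\right]. \tag{28}$$

For $k=0$ the second term is absent. Since $R\ge f$, we have $\ell(R)\le1$. Also $R(0)=0$ and $R(1)=f(0)$.

Particle 1's share of the kinetic and interaction energy is

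$$K=\langle(\partial_1\ln\Psi)^2\rangle-\frac{|\eta|}2\sum_j\langle\delta(x_1-x_j)\rangle.$$

Here and in the next formula, $j$ runs over the other left particles. We complete the square with the logarithmic derivative of McGuire's bound state [7]. Put $\xi=\frac{|\eta|}4\sum_j\operatorname{sgn}(x_1-x_j)$. The rank of $x_1$ among the left particles is uniformly distributed, so $\langle\xi^2\rangle=\eta^2k(k+2)/48$. Integration by parts gives

$$\langle(\partial_1\ln\Psi+\xi)^2\rangle=K+\frac\kappa2f(0)+\frac{\kappa^2}{12}+\frac{\eta^2k}{24}. \tag{29}$$

Let $\alpha(x)$ be the mean of $\partial_1\ln\Psi+\xi$ given $x_1=x$. Exchange symmetry gives

$$2\int_{-1}^x\alpha f\,dx'=f-\kappa(F-F_2)=R(z)-\kappa z(1-z),\qquad z=F(x).$$

By Jensen's inequality, the left side of Eq. (29) is at least

$$\int\alpha^2f\,dx=\tfrac14\int_0^1\left[R'-\kappa(1-2z)\right]^2dz=T(R)-\kappa\chi(R)+\frac\kappa2R(1)+\frac{\kappa^2}{12}.$$

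Thus $R$ is a profile and $K\ge T(R)-\kappa\chi(R)-\eta^2k/24$.

The right well is treated in the same way, with $N-1-k$ in place of $k$. The two profiles match at the barrier, because the density of $x_1$ given $k$ is continuous. On average, $(N-1)(1-2\omega)$ other particles share the well of particle 1. Averaging proves Eq. (27).

We next show that the profiles may be assumed to satisfy

$$\beta(R)\equiv\chi(R)-\tfrac12R(1)\le\frac b2,\qquad b=3+\frac G3. \tag{30}$$

Let $R_0$ be the profile of the density $2\sin^2\pi x$. It has $T=\pi^2$, $\ell=1$ and $\chi=3/2$. Nonnegative functions that vanish at both ends obey $T\ge\pi^2/\ell^2$, so $R_0$ minimizes $T+2\pi^2\ell$ among them.

Write $R=R_*+Y$, with $R_*=R(1)z+\kappa z(1-z)\ge0$. At fixed $R(1)$, the functional $U=T-\kappa\chi+2\pi^2\ell$ equals $T(Y)+2\pi^2\ell(R)$ plus a constant. We make two replacements. Both use the fact that $T$ and $\ell$ keep their sums when two functions are replaced by their maximum and minimum.

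First let $R_1=R_*+\min(Y,R_0)$. Comparing $R_0$ with $\max(Y,R_0)$ shows that $T(Y)$ falls by at least $2\pi^2\int_{Y>R_0}(R_0^{-1}-Y^{-1})dz$. Since $R_*\ge0$, the term $2\pi^2\ell$ rises by no more than this. Hence $U(R_1)\le U(R)$, while $\ell(R_1)\ge\ell(R)$.

Next let $R_2=\max(R_1,R_0)$. Comparing $R_0$ with $\min(R_1,R_0)$ shows that $U(R_2)\le U(R_1)$. Also $\ell(R_2)\le1$.

If $\ell(R_1)\le1$, we replace $R$ by $R_1$. Otherwise we use the convex combination of $R_1$ and $R_2$ whose weights make the mean of their lengths equal to one. By convexity, in either case the result is a profile with the same $R(1)$ and no larger $T-\kappa\chi$. It lies below $R_*+R_0$, which gives Eq. (30). Equation (27) remains valid.

### C. The energies

Write $\beta_\pm=\beta(R_\pm)$. The matching condition at the barrier gives

$$\Phi(s,X)=\Phi(p,X)-G(s-p)d,\qquad d=p\beta_--(1-p)\beta_+. \tag{31}$$

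Let $\delta_k=\Phi(p_k,X_k)-e\ge0$. We need to control how fast $d_k$ can increase with $k$.

Take $j\le k$, and let $\Delta$ denote the value at $k$ minus the value at $j$, so that $\Delta p\ge0$. Mix $X_j$ and $X_k$ with weights $t$ and $1-t$, by interpolating $p$, $pR_-$ and $(1-p)R_+$ linearly. Since $\ell$ is convex, the result $X^t$ is again a triple of profiles, and it satisfies Eq. (30). Put

$$m_-=\frac{p_jp_k}{p^t},\qquad m_+=\frac{(1-p_j)(1-p_k)}{1-p^t}.$$

These are weighted harmonic means, so $m_-+m_+\le1$. Direct expansion gives

$$\Phi(p^t,X^t)-e=t\delta_j+(1-t)\delta_k-t(1-t)\left[m_-T(\Delta R_-)+m_+T(\Delta R_+)-G\,\Delta p\,\Delta d\right],$$

$$\Delta d=(\beta_-^t+\beta_+^t)\Delta p+m_-\Delta\beta_--m_+\Delta\beta_+.$$

Because $\beta(R)=\int_0^1(\frac12-z)R'dz$, we have $T(\Delta R)\ge3(\Delta\beta)^2$. The Cauchy-Schwarz inequality and Eq. (30) then give

$$m_-T(\Delta R_-)+m_+T(\Delta R_+)\ge3(\Delta d-b\,\Delta p)_+^2.$$

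The mixed orbital cannot have energy below $e$. Optimizing over $t$, we find

$$3(\Delta d-b\,\Delta p)_+^2-G\,\Delta p\,\Delta d\le\left(\sqrt{\delta_j}+\sqrt{\delta_k}\right)^2.$$

The number $L$ of Eq. (6) is the larger root of $3(L-b)^2=GL$. When $\Delta d\ge L\Delta p$, the left side is therefore at least $3(\Delta d-L\Delta p)^2$. In all cases,

$$\Delta d-L\,\Delta p\le\sqrt{\delta_j/3}+\sqrt{\delta_k/3}. \tag{32}$$

In the manner of McShane's extension formula [15], put

$$n_k=\min_{j\le k}\left(d_j-Lp_j+\sqrt{\delta_j/3}\right).$$

This sequence is nonincreasing, so $\overline{(s-p)n}\le0$ by Eq. (25). Equation (32) gives $|d_k-Lp_k-n_k|\le\sqrt{\delta_k/3}$. Since $G/(12L)<1/10$, we also have

$$G|s-p|\sqrt{\delta/3}\le\frac\delta{10}+GL(s-p)^2.$$

Averaging Eq. (31) and using Eq. (26) now yields

$$\overline{\Phi(s,X)}-e\ge\frac9{10}\bar\delta-GL\,\overline{(s-p)p}-GL\,\overline{(s-p)^2}=\frac9{10}\bar\delta-\frac{|\eta|L\omega}2.$$

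With Eq. (27), this becomes

$$Ne-E_N+\frac9{10}N\bar\delta\le(1-2\omega)\frac{\eta^2N(N-1)}{24}+\omega\frac{gL}2. \tag{33}$$

The right side increases with $\omega$, because $L>G/3$. Setting $\omega=1/4$ proves Eq. (6).

For the values $N=50$ and $\eta N=-4.2$ of Ref. [1], we have $G=2.058$ and $L<5.66$. The exact energy per particle, with all modes included, thus lies within $0.067$ of $e$ for every $\gamma$. For scale, the two-mode value reported in Ref. [1] at $\gamma=10$ is $5.34$.

### D. Cat states

Let $\mathcal E_{\min}(p)$ be the lowest GPE energy among orbitals with weight $p$ in the left well. Then $\delta_k\ge\mathcal E_{\min}(p_k)-e$. Equation (25) also gives $\overline{(s-p)p}\ge0$. Hence Eqs. (26) and (33) imply

$$\overline{(s-p)^2}\le\frac1{4(N-1)},\qquad \overline{\mathcal E_{\min}(p)}-e\le\frac{10}9|\eta|\left(\frac L8+\frac G{24}\right). \tag{34}$$

At fixed $G$, both bounds are of order $1/N$, and neither depends on $\gamma$. The measured population fraction therefore concentrates on the values selected by the GPE. Its distribution is symmetric under reflection, so when the GPE selects unequal populations it has mirror peaks of equal weight. This is the cat structure found with two modes in Ref. [1].

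### E. The constants

On the free line $E_N=-\eta^2N(N^2-1)/48$ and $e=-G^2/12$ [7,8]. There

$$Ne-E_N=\frac{\eta^2N(N-1)}{24}=\frac{gq}2.$$

The constant 9 in Eq. (4) therefore cannot be reduced below $1/2$. This value of $Ne-E_N$ is also the right side of Eq. (33) at $\omega=0$.

To see that $3/8$ is optimal, let $e_1$ be the second eigenvalue of $h$. Let $\gamma\to\infty$ at fixed $N$, with $3G=e_1-e_0\to0$. The two lowest modes tend to $|\sin\pi x|$ and $\sin\pi x$, and their even quartic overlap integrals all tend to $3/4$. The higher modes remain separated by a gap, so their contribution to $e$ is $o(G)$.

An orbital with weight $\nu$ in the odd mode has energy $e_0-3G/4+3G\nu^2+o(G)$. Thus $e=e_0-3G/4+o(G)$, and this limit lies at the bifurcation.

Now let $N\to\infty$. On two-mode states with a bounded number of odd particles, $(H-Ne)/G$ tends to

$$\tfrac32a^\dagger a-\tfrac34(a^2+a^{\dagger2})=-\tfrac34-\tfrac34(a-a^\dagger)^2,$$

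where $a$ annihilates a particle in the odd mode. The infimum of this operator is $-3/4$. Since $G/g\to1/2$, these trial states bring $(Ne-E_N)/g$ arbitrarily close to $3/8$ at arbitrarily weak coupling.

## V. Discussion

The agreement between the GPE and the FSE observed in Ref. [1] does not depend on the two-mode approximation or on special parameters. In any nonnegative trap the error in the energy per particle is of order $1/N$, with an explicit constant. This includes the bifurcation, where the nondegeneracy assumed in Refs. [4,5] fails. For the box-delta potential the bound is small enough to be useful at $N=50$, and its weak-coupling constant is approached at the bifurcation itself.

The asymmetry appears in the exact ground state in two ways. The best-fitting phase state is close to a near-minimizer of the GPE energy, and the well populations concentrate at the GPE values.

We have not optimized the constants in Eqs. (4) and (5). Equation (5) locates the best fit but gives no lower bound on $\mathcal F_{\max}$. We have also not estimated the splitting of the lowest doublet, which for finite $\gamma$ is small rather than zero. Both proofs use the attractive sign of the interaction, so the asymmetric excited states that occur for repulsion [9] would need another method.
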